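\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hP}{\mathbb{P}}
\newcommand{\hF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\dec}{dec}

\title{\bf A Short Proof of the Path-Regularity of\\
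Set-Valued Submartingales and Stochastic Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the path-regularity theorem of Ararat and Ma for
set-valued submartingales and stochastic integrals. One two-sided bound on support
functions yields both the right- and the left-continuous modifications, with no
set-valued martingale convergence theorem. The stochastic integral is then treated
path by path, as the closed convex hull of a sequence of continuous martingales.
This also removes the countability assumption from the left-continuity result.
Finally, we revisit the characterizations of the martingale property by
decomposability and by normal fans. As printed, each fails in one direction. We
give counterexamples and short proofs of corrected statements.
\end{abstract}

\noindent{\bf Keywords.} Set-valued submartingale, set-valued stochastic integral,
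path-regularity, support function, random polytope, normal fan.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H05, 60G44, 60G17, 28B20.

\section{Introduction}

Martingales whose values are convex sets go back to van Cutsem \cite{vC} and Neveu
\cite{Neveu}, and received their present form from Hiai and Umegaki \cite{HU}. The
books \cite{Molchanov} and \cite{Kis} cover random sets and set-valued stochastic
integrals, respectively. To represent martingales that do not start from a single
point, Ararat, Ma and Wu \cite{AMW} introduced an integral $\int_{0-}^t\cR\,dB$,
where $\cR$ is a set of pairs, each made of an initial value and an It\^o
integrand. This integral is defined one time $t$ at a time, up to a null set, and
in general it is only a submartingale. Ararat and Ma \cite{AM} took up three
problems that this leaves open:

(i) finding modifications whose paths are regular in the Hausdorff metric;

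(ii) recognizing the integrands that produce martingales;

(iii) deciding when a random polytope can be conditioned vertex by vertex.

Problem (i) is the declared main objective of \cite{AM}, and its solution is the
theorem that we reprove. It has two parts. The first
\cite[Theorems~4.2, 4.4, 4.6 and Corollaries~4.3, 4.7]{AM} concerns a convex,
integrably bounded submartingale in an augmented filtration. If the filtration is
right-continuous (resp.\ left-continuous), then a c\`adl\`ag (resp.\ c\`agl\`ad)
modification exists exactly when the expectation is continuous from the same side.
In a Brownian filtration, martingales have continuous modifications. The second
part \cite[Theorem~5.14]{AM} concerns the integral of $\co(\cR)$ for a countable
$\cR$. It has a c\`agl\`ad modification when the terminal values are dominated in
$L^2$, and a continuous one when they are square-summable.

In \cite{AM}, the first part is obtained from two scalarizations, by the norm and
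by support functions. The right-hand limits are handled by a convergence theorem
for set-valued reverse submartingales, proved for that purpose. The left-hand
limits are handled by a convergence theorem of Hess \cite{Hess} and a separate
scalar lemma. For the second part, the expectation of the integral is analyzed
through a randomization lemma, estimates for finite integrands, a semicontinuity
argument and a Cauchy argument in $C([0,T])$.

We keep the support functions and replace the rest by two observations. First, a
nonempty set has nonnegative width. This traps each support function process
between two martingales, so it is locally uniformly integrable, and one may pass
to the limit in the submartingale inequality from either side. Second, the
expectation of the integral need not be examined at all. The integral is a closed
convex hull $G_t$ of continuous martingales. Their continuity gives
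$G_t\subseteq G_{t-}$, and the submartingale property gives $G_{t-}\subseteq G_t$.
In the square-summable case these martingales tend to zero uniformly, so their
hull moves continuously. Both parts are thus proved in full, and the c\`agl\`ad
statement is obtained for arbitrary, possibly uncountable, $\cR$.

For problems (ii) and (iii), the statements \cite[Theorems~5.11 and~7.6]{AM}
cannot be proved as printed, because each contains a false implication
(Examples~\ref{eg:interval} and~\ref{eg:collapse}). We prove the other
implications under the original hypotheses. The missing one is recovered for
maximal integrands in the first case, and for polytopes listed by their distinct
vertices in the second. The volume comparison of normal cones in \cite{AM} is
replaced by conditioning finitely many linear inequalities.

The individual tools are not new. Reduction to countably many support function
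processes is the method of \cite{vC,Neveu,Hess,AM}. Lemma~\ref{lem:conv} is a case
of a classical fact on convex functions \cite[Theorem~10.8]{Rock}, and
Lemma~\ref{lem:hull} is the approximation argument of \cite[Lemma~1.3]{HU}; compare
\cite[Proposition~5.3]{AM}. Both are proved below. C\`adl\`ag modifications of
set-valued martingales were studied earlier by Dong and Wang \cite{DW}.
Square-summable families of integrands were studied by Kisielewicz and Michta for
the generalized Aumann--It\^o integral \cite{KM,Kis}, and
Theorem~\ref{thm:integral}(ii) is close to that work. No result of \cite{AM} is
used in our proofs.

Section~\ref{sec:prelim} fixes notation and states the standard facts that we
quote. The two parts of the main theorem are proved in Section~\ref{sec:submtg} and
in Sections~\ref{sec:def}--\ref{sec:reg}. Problems (ii) and (iii) occupy
Sections~\ref{sec:mtg} and~\ref{sec:polytope}.

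\section{Preliminaries on Set-Valued Analysis}\label{sec:prelim}

\subsection{Convergence of Sets}

Let $\sK$ be the family of nonempty compact convex subsets of $\R^d$. For
$C\in\sK$, put $\|C\|:=\max_{x\in C}|x|$ and $s(u,C):=\max_{x\in C}\ip{u,x}$,
$u\in\R^d$. The \emph{support functions} $s(\cdot,C)$ are exactly the finite
sublinear functions on $\R^d$ \cite[\S13]{Rock}, and the Hausdorff metric on $\sK$
is given by
\begin{equation}\label{eq:h}
h(C,D)=\sup_{|u|\le1}|s(u,C)-s(u,D)|.
\end{equation}
All limits of sets refer to this metric. Fix any countable dense subset $\sW$ of
the closed unit ball. Then $C\subseteq D$ if and only if $s(u,C)\le s(u,D)$ for all
$u\in\sW$. Choose a finite $\sW_0\subset\sW$ such that every unit vector lies
within $1/2$ of a point of $\sW_0$. Then
\begin{equation}\label{eq:norm}
\|C\|\le2\max_{u\in\sW_0}s(u,C),\qquad C\in\sK.
\end{equation}

\begin{lem}\label{lem:conv}
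A sequence $(C_n)$ converges in $\sK$ if and only if $s(u,C_n)$ has a finite limit
for every $u\in\sW$. These numbers determine the limit set.
\end{lem}

\begin{proof}
Suppose that the scalar limits exist. By \eqref{eq:norm},
$\rho:=\sup_n\|C_n\|<\infty$. The functions $s(\cdot,C_n)$ are $\rho$-Lipschitz and
converge on a dense subset of the unit ball, so they converge uniformly on the
ball. Their limit on $\R^d$ is finite and sublinear, hence equal to $s(\cdot,C)$
for some $C\in\sK$. By \eqref{eq:h}, $C_n\to C$. The other assertions are immediate
from \eqref{eq:h}.
\end{proof}

\subsection{Set-Valued Random Variables and Submartingales}

Let $(\Omega,\cF,\hP)$ be a probability space and $\cG\subseteq\cF$ a
$\sigma$-algebra. A map $\Xi$ from $\Omega$ to the nonempty closed subsets of
$\R^d$ is \emph{$\cG$-measurable} if the distance from each fixed point to $\Xi$
is. This property passes to pointwise Hausdorff limits. We write $S^p_\cG(\Xi)$ for
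the set of $\cG$-measurable $\xi\in L^p$ with $\xi\in\Xi$ a.s. When nonempty, this
set determines the $\cG$-measurable map $\Xi$ up to a null set \cite{HU}.

Suppose that $\Xi\in\sK$ a.s.\ and that $\Xi$ is \emph{integrably bounded}, i.e.,
$\E\|\Xi\|<\infty$. Its conditional expectation is defined by
$S^1_\cG(\E[\Xi|\cG])=\cl_{L^1}\{\E[\xi|\cG]\colon\xi\in S^1_\cF(\Xi)\}$. It lies
in $\sK$ a.s., and for each $u\in\R^d$ it satisfies
\cite[Theorem~2.1.72]{Molchanov}
\begin{equation}\label{eq:commute}
s(u,\E[\Xi|\cG])=\E[s(u,\Xi)|\cG]\quad\text{a.s.}
\end{equation}
The trivial $\sigma$-algebra gives the expectation $\E[\Xi]$.

\begin{defn}
Let $\hF=(\cF_t)_{t\ge0}$ be a filtration. An adapted process $(M_t)_{t\ge0}$ with
$M_t\in\sK$ a.s.\ and $\E\|M_t\|<\infty$ for each $t$ is a \emph{set-valued
submartingale} if $M_a\subseteq\E[M_t|\cF_a]$ a.s.\ whenever $a\le t$. It is a
\emph{set-valued martingale} if equality holds.
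\end{defn}

Thus convexity and integrable boundedness, which are hypotheses in
\cite[Section~4]{AM}, are part of our terminology. By \eqref{eq:commute}, the
inclusion (resp.\ equality) says precisely that every process $s(u,M_t)$ is a real
submartingale (resp.\ martingale).

Besides L\'evy's upward theorem and Doob's $L^2$ inequality, we use two facts from
the real-valued theory.

\smallskip
(D) For a real submartingale in any filtration, almost every path has finite left
and right limits along $\Q$ at all times \cite[Proposition~V.7.14]{Cinlar}.

\smallskip
(B) The augmented natural filtration of a Brownian motion $B$ is left- and
right-continuous, and $\cF_0$ is trivial. Its real martingales have continuous
modifications, and every $\xi\in L^2(\cF_T)$ equals $\E[\xi]+\int_0^Tz\,dB$ for a
unique square-integrable progressive process $z$ \cite[\S2.7, \S3.4]{KS}.

\section{Set-Valued Submartingales in Continuous Time}\label{sec:submtg}

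We now prove the first part of the main theorem. Everything in this section applies
to an interval $[0,T]$ as well, by keeping the process and the filtration constant
after $T$. By Lemma~\ref{lem:conv}, one-sided continuity of $r\mapsto\E[M_r]$ is
equivalent to that of $r\mapsto s(u,\E[M_r])$ for every $u\in\sW$, which is the
form of the condition in \cite{AM}.

\begin{thm}\label{thm:limits}
Let $M$ be a set-valued submartingale.

(i) Outside one null set, the limits
\[
M_{t+}:=\lim_{r\in\Q,\,r\downarrow t}M_r\quad(t\ge0),\qquad
M_{t-}:=\lim_{r\in\Q,\,r\uparrow t}M_r\quad(t>0)
\]
exist in $\sK$. Give them the value $\{0\}$ on the null set, and put $M_{0-}:=M_0$.
Almost surely, $t\mapsto M_{t+}$ is c\`adl\`ag and $t\mapsto M_{t-}$ is c\`agl\`ad.

(ii) Let $\hF$ be augmented and right-continuous. Then $(M_{t+})$ is a set-valued
submartingale and $M_t\subseteq M_{t+}$ a.s.\ for each $t\ge0$. Equality holds
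a.s.\ if and only if $r\mapsto\E[M_r]$ is right-continuous at $t$.

(iii) Let $\hF$ be augmented and left-continuous. Then $(M_{t-})$ is a set-valued
submartingale and $M_{t-}\subseteq M_t$ a.s.\ for each $t>0$. Equality holds a.s.\
if and only if $r\mapsto\E[M_r]$ is left-continuous at $t$.
\end{thm}

\begin{proof}
(i) Apply (D) to the countably many submartingales $s(u,M)$, $u\in\sW$, and then
Lemma~\ref{lem:conv}. This gives the limits. If $h(M_r,M_{t+})\le\varepsilon$ for
all rational $r\in(t,t+\delta)$, then $h(M_{v\pm},M_{t+})\le\varepsilon$ for all
real $v$ in that interval. Thus $M_{v\pm}\to M_{t+}$ as $v\downarrow t$, and in the
same way $M_{v\pm}\to M_{t-}$ as $v\uparrow t$.

(ii), (iii) Fix $u\in\sW$ and put $X_r:=s(u,M_r)$, so that
$X_{t\pm}=s(u,M_{t\pm})$. Since $M_r$ is nonempty, for $r\le b$ we have
\begin{equation}\label{eq:sandwich}
-\E[s(-u,M_b)|\cF_r]\ \le\ -s(-u,M_r)\ \le\ X_r\ \le\ \E[s(u,M_b)|\cF_r].
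\end{equation}
Hence $(X_r)_{r\le b}$ is uniformly integrable, and the limits $X_{t\pm}$ also hold
in $L^1$. By \eqref{eq:norm}, $M_{t\pm}$ is integrably bounded. It is
$\cF_t$-measurable under the respective hypothesis on $\hF$.

Let $a<t$. In case (ii), let $r\downarrow a$ in
$X_a\le\E[X_r|\cF_a]\le\E[X_t|\cF_a]$. This gives
\[
X_a\le X_{a+}\le\E[X_t|\cF_a]\le\E[X_{t+}|\cF_a],
\]
where the last step is the first inequality applied at time $t$. In case (iii), let
$r\uparrow a$ in $X_r\le\E[X_a|\cF_r]$, using L\'evy's theorem, and let
$r\uparrow t$ in $X_a\le\E[X_r|\cF_a]$. This gives
\[
X_{a-}\le X_a\le\E[X_{t-}|\cF_a],
\]
where the first step is a definition if $a=0$. As $u\in\sW$ is arbitrary, these two
lines are the asserted inclusions and submartingale properties.

Finally, the ordered variables $X_t$ and $X_{t\pm}$ agree a.s.\ if and only if their
means agree. By $L^1$ convergence, $\E[X_{t\pm}]$ is the corresponding one-sided
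limit at $t$ of the monotone function $r\mapsto\E[X_r]=s(u,\E[M_r])$. This proves
the criteria for equality.
\end{proof}

\begin{cor}\label{cor:modif}
Let $M$ be a set-valued submartingale in an augmented filtration $\hF$.

(i) If $\hF$ is right-continuous, then $M$ has a c\`adl\`ag modification if and
only if $t\mapsto\E[M_t]$ is right-continuous.

(ii) If $\hF$ is left-continuous, then $M$ has a c\`agl\`ad modification if and
only if $t\mapsto\E[M_t]$ is left-continuous.

(iii) If $\hF$ is Brownian and $M$ is a martingale, then $M$ has a continuous
modification.

\noindent The modifications are $(M_{t+})$ in (i) and (iii), and $(M_{t-})$ in (ii).
They are set-valued submartingales. If $M$ is a martingale, then they always exist
and are martingales.
\end{cor}

\begin{proof}
A modification agrees with $M$ at all rational times, almost surely. So a
c\`adl\`ag one must be $(M_{t+})$ and a c\`agl\`ad one must be $(M_{t-})$, and
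Theorem~\ref{thm:limits} gives (i) and (ii). A martingale has constant expectation,
and its adapted modifications are martingales. In (iii), each $s(u,M)$ has a
continuous modification by (B). Hence, almost surely, $s(u,M_{t-})=s(u,M_{t+})$ for
all $t>0$ and $u\in\sW$, so $(M_{t+})$ has no jumps.
\end{proof}

\begin{rem}\label{rem:jumps}
Suppose that $\hF$ is augmented and that both $\hF$ and $t\mapsto\E[M_t]$ are
continuous from both sides. Theorem~\ref{thm:limits} gives $M_{t-}=M_t=M_{t+}$
a.s.\ for each fixed $t$, which is the property spelled out in
\cite[Corollary~4.8]{AM}. It does not imply that the paths are continuous. If
$\tau$ is the time at which a real Brownian motion first hits $1$, then
$M_t=[0,\mathbf 1_{\{\tau\le t\}}]$ is a submartingale with continuous expectation,
and every modification of it is a.s.\ discontinuous at $\tau$. The continuity
assertion of \cite[Theorem~5.14]{AM} is deduced there from that corollary. We prove
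it below in the pathwise sense.
\end{rem}

\section{Set-Valued Stochastic Integrals and Martingale Properties}

From now on, $B$ is an $m$-dimensional Brownian motion on $[0,T]$ and $\hF$ is its
augmented natural filtration.

\subsection{Set-Valued Stochastic Integration}\label{sec:def}

Let $\mathscr R$ be the separable Hilbert space of pairs $(x,z)$, where $x\in\R^d$
and $z$ is a square-integrable progressive $\R^{d\times m}$-valued process. Put
$\cJ_t(x,z):=x+\int_0^tz\,dB$, taken with continuous paths. Each
$\cJ_t\colon\mathscr R\to L^2$ is linear and continuous, and $\cJ_T$ is injective.

A set $K\subseteq L^2$ is \emph{$\cG$-decomposable} if
$\xi\mathbf 1_A+\eta\mathbf 1_{A^c}\in K$ whenever $\xi,\eta\in K$ and $A\in\cG$.
We write $\dec_\cG K$ for the smallest such set containing $K$. We call $K$
\emph{dominated} if there is $\zeta\in L^2$ such that $|\xi|\le\zeta$ a.s.\ for
each $\xi\in K$.

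\begin{defn}[\cite{AMW}]
For a nonempty $\cR\subseteq\mathscr R$, the integral $\int_{0-}^t\cR\,dB$ is the
$\cF_t$-measurable random closed set with
$S^2_{\cF_t}(\int_{0-}^t\cR\,dB)=\cl_{L^2}\dec_{\cF_t}\cJ_t[\cR]$.
\end{defn}

\begin{lem}\label{lem:hull}
Let $(x^i,z^i)_i$ be a finite or infinite sequence in $\cR$ that is dense in $\cR$,
and put
\[
y^i_t:=\cJ_t(x^i,z^i),\qquad G_t:=\cl\co\{y^1_t,y^2_t,\ldots\}.
\]
Then $\int_{0-}^t\co(\cR)\,dB=G_t$ a.s.\ for each $t$. If $\cJ_T[\cR]$ is
dominated, then $G$ is a set-valued submartingale and $\E\|G_t\|^2<\infty$.
\end{lem}

\begin{proof}
List the rational convex combinations of the $y^i_t$ as $\eta_1,\eta_2,\ldots$ They
are $L^2$-dense in $\cJ_t[\co(\cR)]$, and their values at $\omega$ are dense in
$G_t(\omega)$. The set $S^2_{\cF_t}(G_t)$ is closed, decomposable and contains every
$\eta_k$, so it contains $\cl_{L^2}\dec_{\cF_t}\cJ_t[\co(\cR)]$. Conversely, given
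$\xi\in S^2_{\cF_t}(G_t)$, let $\xi_n(\omega)$ be the first of
$\eta_1(\omega),\ldots,\eta_n(\omega)$ that is nearest to $\xi(\omega)$. Then
$\xi_n\in\dec_{\cF_t}\cJ_t[\co(\cR)]$ and $|\xi-\xi_n|\downarrow0$ a.s., so
$\xi_n\to\xi$ in $L^2$.

If $\zeta$ dominates $\cJ_T[\cR]$, then $\|G_t\|\le\E[\zeta|\cF_t]$. Moreover,
$s(u,G_t)=\sup_i\ip{u,y^i_t}$ is an integrable supremum of martingales, hence a
submartingale.
\end{proof}

\subsection{Regularity of the Stochastic Integral}\label{sec:reg}

Here is the second part of the main theorem.

\begin{thm}\label{thm:integral}
Let $\cR\subseteq\mathscr R$ be nonempty.

(i) If $\cJ_T[\cR]$ is dominated, then $(\int_{0-}^t\co(\cR)\,dB)_{t\in[0,T]}$ has
a c\`agl\`ad modification.

(ii) If $\cR=\{(x^i,z^i)\}_i$ is finite or countable and
$\sum_i\E|\cJ_T(x^i,z^i)|^2<\infty$, then the same process has a modification with
continuous paths.
\end{thm}

\begin{proof}
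Let $y^i$ and $G$ be as in Lemma~\ref{lem:hull}.

(i) Fix $t>0$. Since $y^i$ is continuous and $y^i_r\in G_r$, letting $r\uparrow t$
along $\Q$ gives $y^i_t\in G_{t-}$. As $G_{t-}$ is closed and convex,
$G_t\subseteq G_{t-}$ a.s. The reverse inclusion is Theorem~\ref{thm:limits}(iii).
So the c\`agl\`ad process $(G_{t-})$ is a modification of $G$.

(ii) By Doob's inequality,
$\E\sum_i\sup_t|y^i_t|^2\le4\sum_i\E|y^i_T|^2<\infty$. So, almost surely, the
continuous functions $y^i$ are finite in number or tend to $0$ uniformly on
$[0,T]$. In either case they are uniformly bounded and equicontinuous. By
\eqref{eq:h}, $h(G_t,G_r)\le\sup_i|y^i_t-y^i_r|$, so $G$ itself is continuous.
\end{proof}

This completes the proof of the main theorem. Its c\`agl\`ad conclusion cannot be
improved.

\begin{eg}
Let $d=m=1$ and choose $(x^i,z^i)$ so that $y^i_T=\operatorname{sgn}B_{T/i}$,
$i\ge1$. Then $|y^i|\le1$ and $G_0=\{0\}$. The event that $B_{T/i}>0$ infinitely
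often has probability at least $1/2$ and belongs to $\cF_{0+}$, so it is almost
sure. The same holds for the opposite sign. Since $y^i_t=y^i_T$ when $T/i\le t$, we
get $G_t=[-1,1]$ a.s.\ for each $t>0$. No modification is right-continuous at $0$.
\end{eg}

\subsection{The Martingale Property of the Stochastic Integral}\label{sec:mtg}

In this subsection, $\cR$ is nonempty and $\cJ_T[\cR]$ is convex and dominated. Then
$\cR$ is convex. By Lemma~\ref{lem:hull}, $I_t:=\int_{0-}^t\cR\,dB$ is a set-valued
submartingale with $\E\|I_t\|^2<\infty$. According to \cite[Theorem~5.11]{AM}, the
following are equivalent:

\smallskip
(a) $\cJ_T[\cR]$ is closed and $\cF_T$-decomposable.

(b) $\cJ_t[\cR]$ is closed and $\cF_t$-decomposable for every $t$.

(c) $I$ is a set-valued martingale.

\begin{eg}\label{eg:interval}
Let $d=m=1$ and $\cR=[0,1]\times\{0\}$. Then $I_t=[0,1]$ for all $t$, so (c) holds.
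The set $\cJ_T[\cR]$ consists of the constants in $[0,1]$. It is convex and
dominated, and it contains $0$ and $1$ but not $\mathbf 1_{\{B_T>0\}}$. So (a)
fails.
\end{eg}

The cause is that different integrands can have the same integral. The largest
integrand with integral $I$ is
\[
\widehat\cR:=\{(x,z)\in\mathscr R\colon \cJ_t(x,z)\in I_t\text{ a.s.\ for every }t\}.
\]
Its integral is indeed $I$, because
$\cJ_t[\cR]\subseteq\cJ_t[\widehat\cR]\subseteq S^2_{\cF_t}(I_t)$. The set
$\cJ_T[\widehat\cR]$ is convex and dominated by $\|I_T\|$.

\begin{thm}
We have (a)$\Leftrightarrow$(b)$\Rightarrow$(c). Moreover, (c) holds if and only if
$\widehat\cR$ satisfies (a). In particular, the three conditions are equivalent
when $\cR=\widehat\cR$. Under (c), $I$ has a continuous modification.
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a). Then $\cJ_T[\cR]=S^2_{\cF_T}(I_T)$ is closed,
convex and bounded in $L^2$, hence weakly compact. Its image under
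$\E[\,\cdot\,|\cF_t]$ is $\cJ_t[\cR]$, which is therefore closed. The image is
$\cF_t$-decomposable because conditioning commutes with multiplication by
$\mathbf 1_A$, $A\in\cF_t$. This is (b). Also, every $\cF_T$-measurable selection
$\xi$ of $I_T$ lies in $\cJ_T[\cR]$, so $\E[\xi|\cF_t]\in I_t$ a.s. Thus
$\E[I_T|\cF_t]\subseteq I_t$, and the submartingale $I$ is a martingale. The same
argument applies if $\widehat\cR$ satisfies (a).

Assume (c). By (B), each $\xi\in S^2_{\cF_T}(I_T)$ equals $\cJ_T(x,z)$ for some
$(x,z)$, and $\cJ_t(x,z)=\E[\xi|\cF_t]\in I_t$ a.s. Hence
$\cJ_T[\widehat\cR]=S^2_{\cF_T}(I_T)$, which is closed and decomposable. The last
assertion is Corollary~\ref{cor:modif}(iii).
\end{proof}

\section{Conditional Expectations of Random Polytopes}\label{sec:polytope}

\subsection{Convex Hulls vs.\ Conditional Expectations}

Let $(\xi^i)_i$ be a dominated sequence, finite or infinite, of $\R^d$-valued
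variables in $L^2(\cF_T)$. Put $y^i_t:=\E[\xi^i|\cF_t]$ and
\[
\Xi:=\cl\co\{\xi^1,\xi^2,\ldots\},\qquad
G_t:=\cl\co\{y^1_t,y^2_t,\ldots\},\qquad M_t:=\E[\Xi|\cF_t].
\]
In \cite{AM}, $G_t$ and $M_t$ are written as $\int_{0-}^t\co(\cR^C)\,dB$ and
$\int_{0-}^t\cR^M\,dB$. We take the left-continuous modifications given by
Theorem~\ref{thm:integral} and Corollary~\ref{cor:modif}. The set $G_0$ is
deterministic. The next result is \cite[Theorem~6.7]{AM}, and we keep the numbering
of the conditions used there.

\begin{prop}\label{prop:six}
The following are equivalent:

(i) Almost surely, $G_t=M_t$ for all $t$.

(ii) $G$ is a set-valued martingale.

(iii) $\E[G_t]=G_0$ for all $t$.

(iv) $\E[G_T]=G_0$.

(v) $\E[\sup_i\ip{u,y^i_t}]=\sup_i\ip{u,y^i_0}$ for all $u\in\R^d$ and all $t$.

(vi) $\E[\sup_i\ip{u,\xi^i}]=\sup_i\ip{u,y^i_0}$ for all $u\in\R^d$.
\end{prop}

\begin{proof}
$G$ is a submartingale with $G_T=\Xi$. So $G_t\subseteq M_t$, and
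$g_u(t):=\E[s(u,G_t)]$ is nondecreasing with $g_u(T)=\E[s(u,M_t)]$. Each of
(iii)--(vi) says that every $g_u$ is constant. In that case the ordered variables
$s(u,G_t)\le s(u,M_t)$ have equal means, so $G_t=M_t$ a.s., and left-continuity
gives (i). Clearly (i)$\Rightarrow$(ii)$\Rightarrow$(iii).
\end{proof}

\subsection{Random Polytopes with Deterministic Normal Fans}

Now let $\Xi=\co\{\xi^1,\ldots,\xi^n\}$. For $F\subseteq C\in\sK$, the \emph{normal
cone} of $C$ at $F$ is
\[
N(F,C):=\{u\in\R^d\colon\ip{u,x}=s(u,C)\text{ for all }x\in F\}.
\]
The cones $N_i:=N(y^i_0,G_0)$ are deterministic and cover $\R^d$. They are
polyhedral, hence closed and finitely generated. In \cite[Theorem~7.6]{AM}, six
further conditions are said to be equivalent to (i)--(vi):

\smallskip
(vii) For each $u$ there is $i$ such that $\ip{u,y^i_t}=s(u,G_t)$ a.s.\ for every $t$.

(viii) For each $u$ there is $i$ such that $\ip{u,\xi^i}=s(u,\Xi)$ a.s.

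(ix) For each $i$, $N(y^i_t,M_t)$ is a.s.\ a deterministic cone that does not depend
on $t$.

(x) For each $i$, $N(\xi^i,\Xi)$ is a.s.\ a deterministic cone.

(xi) For each nonempty $J\subseteq\{1,\ldots,n\}$,
$N(\co\{y^i_t\colon i\in J\},M_t)$ is a.s.\ a deterministic cone that does not
depend on $t$.

(xii) For each such $J$, $N(\co\{\xi^i\colon i\in J\},\Xi)$ is a.s.\ a
deterministic cone.
\smallskip

The equivalence fails if vertices are allowed to merge.

\begin{eg}\label{eg:collapse}
Let $d=m=1$, $\xi^1=0$ and $\xi^2=\mathbf 1_{\{B_T>0\}}$. Then $G_t=[0,y^2_t]$ is a
martingale. However, $N(\xi^1,\Xi)$ equals $(-\infty,0]$ on $\{B_T>0\}$ and $\R$ on
the complement. So (ii) holds and (x) fails.
\end{eg}

\begin{thm}\label{thm:polytope}
(1) Conditions (i)--(viii) are equivalent to one another and to
\begin{equation}\label{eq:refine}
N_i\subseteq N(\xi^i,\Xi)\quad\text{a.s.},\qquad i=1,\ldots,n.
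\end{equation}

(2) Conditions (ix)--(xii) are equivalent to one another and imply (i)--(viii). When
they hold, the cones in (ix) and (x) are $N_i$, and those in (xi) and (xii) are
$\bigcap_{i\in J}N_i$.

(3) If $\xi^1,\ldots,\xi^n$ are a.s.\ distinct vertices of $\Xi$, then all twelve
conditions are equivalent.
\end{thm}

\begin{proof}
(1) Assume (vi). For $u\in N_i$, the nonnegative variable $s(u,\Xi)-\ip{u,\xi^i}$
has mean zero, so $u\in N(\xi^i,\Xi)$ a.s. Applying this to finitely many
generators of $N_i$ gives \eqref{eq:refine}. Since the $N_i$ cover $\R^d$,
\eqref{eq:refine} implies (viii). Conditioning the inequalities
$\ip{u,\xi^i-\xi^j}\ge0$ turns (viii) into (vii). Under (vii), each $s(u,G)$ is a
martingale, which is (ii). Proposition~\ref{prop:six} closes the cycle.

(2) The normal cone at a convex hull of points is the intersection of the normal
cones at those points. Hence (ix)$\Leftrightarrow$(xi) and
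(x)$\Leftrightarrow$(xii), and clearly (ix)$\Rightarrow$(x).

Assume (x), with $N(\xi^i,\Xi)=C_i$ a.s. The polyhedral cones $C_i$ cover $\R^d$, so
(viii) holds and $M=G$. Fix finitely many generators of each $C_j$. For such a
generator $u$ and any $i$, we have $\ip{u,\xi^j-\xi^i}\ge0$ a.s., and the inequality
is a.s.\ strict if $u\notin C_i$. Conditioning on $\cF_t$ preserves both kinds of
inequality. Taking nonnegative combinations, we find that outside one null set,
\[
\ip{u,y^j_t-y^i_t}\ge0\quad\text{for all }u\in C_j,\qquad
\ip{u,y^j_t-y^i_t}>0\quad\text{for all }u\in C_j\setminus C_i.
\]
For the second statement, note that a combination lying outside the convex cone
$C_i$ gives positive weight to a generator outside $C_i$. The first statement says
that $C_j\subseteq N(y^j_t,G_t)$. Since the $C_j$ cover $\R^d$, the second says that
$N(y^i_t,G_t)\subseteq C_i$. This proves (ix), and $t=0$ gives $C_i=N_i$.

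(3) It suffices to reverse the inclusions \eqref{eq:refine}. Fix an outcome at which
they hold and the $\xi^i$ are distinct vertices. Let $u\in N(\xi^i,\Xi)$, and choose
$w$ with $\ip{w,\xi^i-\xi^j}>0$ for all $j\ne i$. For $\varepsilon>0$, the vector
$u+\varepsilon w$ lies in no $N(\xi^j,\Xi)$ with $j\ne i$, hence in no such $N_j$.
So it lies in $N_i$, and letting $\varepsilon\downarrow0$ gives $u\in N_i$.
\end{proof}

\begin{rem}
Condition \eqref{eq:refine} is an averaged form of the classical fact that the
normal fan of a Minkowski sum refines that of each summand
\cite[Proposition~7.12]{Ziegler}. In Example~\ref{eg:collapse}, the refinement is
strict with probability $1/2$. The hypothesis of Theorem~\ref{thm:polytope}(3) rules
this out.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} \c{C}.~Ararat and J.~Ma. Path-regularity and martingale properties of
set-valued stochastic integrals. arXiv:2308.13110, 2023. All statement numbers and
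comments refer to this preprint.

\bibitem{AMW} \c{C}.~Ararat, J.~Ma and W.~Wu. Set-valued backward stochastic
differential equations. \emph{Ann. Appl. Probab.} 33, 2023. arXiv:2007.15073.

\bibitem{Cinlar} E.~\c{C}{\i}nlar. \emph{Probability and Stochastics}. Springer, 2011.

\bibitem{DW} W.~Dong and Z.~Wang. On representation and regularity of continuous
parameter multivalued martingales. \emph{Proc. Amer. Math. Soc.} 126, 1998.

\bibitem{Hess} C.~Hess. Conditional expectation and martingales of random sets.
\emph{Pattern Recognition} 32, 1999.

\bibitem{HU} F.~Hiai and H.~Umegaki. Integrals, conditional expectations, and
martingales of multivalued functions. \emph{J. Multivariate Anal.} 7:149--182, 1977.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Brownian Motion and Stochastic
Calculus}. Second edition, Springer, 1991.

\bibitem{Kis} M.~Kisielewicz. \emph{Set-Valued Stochastic Integrals and
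Applications}. Springer, 2020.

\bibitem{KM} M.~Kisielewicz and M.~Michta. Integrably bounded set-valued stochastic
integrals. \emph{J. Math. Anal. Appl.} 449, 2017.

\bibitem{Molchanov} I.~Molchanov. \emph{Theory of Random Sets}. Second edition,
Springer, 2017.

\bibitem{Neveu} J.~Neveu. Convergence presque s\^ure de martingales multivoques.
\emph{Ann. Inst. H. Poincar\'e B} 8, 1972.

\bibitem{Rock} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University
Press, 1970.

\bibitem{vC} B.~van Cutsem. Martingales de multiapplications \`a valeurs convexes
compactes. \emph{C. R. Acad. Sci. Paris} 269, 1969.

\bibitem{Ziegler} G.~M.~Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}
\end{document}
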